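\documentclass[12pt]{amsart}

\usepackage{amssymb}

\title{Hypersurfaces with three outer Galois points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\begin{abstract}
Irreducible hypersurfaces with at least three outer Galois points are classified in characteristic zero, in every dimension and with arbitrary singularities.
In particular, an $n$-dimensional hypersurface of degree at least three which is not a cone has at most $n+2$ outer Galois points, and the bound is attained only by $\sum x_i^d=0$ and $\sum x_i^{1/m}=0$.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic zero, and $V \subset \mathbb{P}^{n+1}$ is an irreducible hypersurface of dimension $n \ge 1$ and degree $d \ge 3$, with arbitrary singularities.
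For $m \ge 2$, we write
$$ \Sigma_{n,m}: \ x_1^{1/m}+\cdots+x_{n+2}^{1/m}=0 $$
for the image of the hyperplane $u_1+\cdots+u_{n+2}=0$ under the map $x_i=u_i^m$.
It is a rational hypersurface of degree $m^n$, and $\Sigma_{2,2}$ is Steiner's Roman surface.
Our first result is as follows.

\begin{theorem} \label{bound}
Suppose that $V$ is not a cone.
Then the outer Galois points for $V$ are linearly independent, so that there are at most $n+2$ of them.
Moreover, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $V$ has at least $\max\{3, n+1\}$ outer Galois points.
\item[(b)] $V$ has exactly $n+2$ outer Galois points.
\item[(c)] $V$ is projectively equivalent to the Fermat hypersurface $x_1^d+\cdots+x_{n+2}^d=0$, or to $\Sigma_{n,m}$ with $d=m^n$.
\end{itemize}
\end{theorem}

It is deduced from a classification which needs only three Galois points, whatever the dimension.
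Let $w$ be a possibly empty list of variables, and let $m \ge 2$.
An element $\psi$ algebraic over $k(w)$ is called {\it $m$-admissible} if $k(w, \psi)/k(w)$ is Galois, and either $\psi=0$ or the monic minimal polynomial of $\psi$ is $\Psi(T^m, w)$ for some homogeneous polynomial $\Psi$.
By the hypersurface $x_1^{1/m}+\cdots+x_r^{1/m}=\psi(w)$ we mean the one with homogeneous coordinate ring $k[u_1^m, \ldots, u_r^m, w]$, where $u_2, \ldots, u_r, w$ are algebraically independent, $u_1+\cdots+u_r=\psi$ and $x_i=u_i^m$.

\begin{theorem} \label{classification}
Suppose that $V$ is not a cone, and let $r \ge 3$.
Different points $P_1, \ldots, P_r$ are outer Galois points for $V$ if and only if they are the first $r$ coordinate points of a coordinate system $(x_1:\cdots:x_r:w)$ in which $V$ is one of the following:
\begin{itemize}
\item[(I)] $x_1^d+\cdots+x_r^d+h(w)=0$, where $h$ is a form of degree $d$;
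\item[(II)] $x_1^{1/m}+\cdots+x_r^{1/m}=\psi(w)$, where $m \ge 2$ and $\psi$ is $m$-admissible.
\end{itemize}
In case {\rm (I)}, $V$ is normal and the Galois group at each $P_i$ is cyclic.
In case {\rm (II)}, $V$ is not normal and this group is ${\rm Gal}(k(w,\psi)/k(w)) \times (\mathbb{Z}/m\mathbb{Z})^{r-2}$.
\end{theorem}

Here, following Yoshihara (\cite{miura-yoshihara, yoshihara1, yoshihara2}), an {\it outer Galois point} is a point $P \not\in V$ such that the projection $\pi_P: V \rightarrow \mathbb{P}^n$ from $P$ makes $k(V)$ a Galois extension of $\pi_P^*k(\mathbb{P}^n)$.

Fukasawa \cite{fukasawa3} proved that a plane curve of positive genus with three non-collinear outer Galois points is the Fermat curve.
The theorems above remove the hypotheses on the dimension, the genus and the position of the points.
In higher dimension, the bound $n+2$ is due to Yoshihara \cite{yoshihara2} for smooth hypersurfaces, and normal hypersurfaces were settled by Fukasawa and Takahashi \cite{fukasawa-takahashi}; only type (I) occurs there.
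For arbitrary hypersurfaces other than cones, Cifani, Cuzzucoli and Moschetti \cite{ccm} proved that the number of outer Galois points is finite.
The contribution of the present paper is the non-normal case.
For $n=1$ it includes Yoshihara's conjectured bound of three, for which partial results are given in \cite{fukasawa1, yoshihara3}.

Nothing is lost by excluding cones, since the outer Galois points for a cone are the points lying over those for its base (\cite[Section 3.2]{fukasawa-takahashi}).
Positive characteristic is not treated; there the bound $n+2$ can fail even for Fermat hypersurfaces (\cite[Theorem 5]{fukasawa-takahashi}).

\section{Preliminaries}

Let $F$ be the defining form of $V$, and let $W$ be the space of linear forms on $\mathbb{P}^{n+1}$.
Then $V$ is a cone if and only if $F$ is a polynomial in $n+1$ linear forms.
Except in Proposition \ref{examples} and Remark \ref{sharpness}, we assume that $V$ is not a cone; this is automatic if $n=1$.

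Let $E$ be the field of fractions of $k[W]/(F)$, and let $R=\bigoplus_{i \ge 0} R_i$ be the integral closure of this ring in $E$.
We have $R_0=k$ and $W \subset R_1$.
If $V$ is normal, then so is its affine cone, by Serre's criterion, and $R_1=W$.
If $V$ is not normal, then its singular locus has dimension $n-1$, and hence meets every plane.
If $n=1$ and $X$ is the smooth model of $V$, then $R_1=H^0(X, \mathcal{O}_X(1))$.

For $P \not\in V$, let $W_P \subset W$ consist of the forms vanishing at $P$.
Then $R$ is finite over the polynomial ring $k[W_P]$.
The extension $E/k(W_P)$, of degree $d$, is obtained from $k(V)/\pi_P^*k(\mathbb{P}^n)$ by adjoining one transcendental element.
Thus it is Galois exactly when $P$ is a Galois point.
Its group $G_P$ then acts on $R$, preserving degrees, with ring of invariants $k[W_P]$.
For outer Galois points $P_i$ we write $W_i$ and $G_i$.
If $P_i \ne P_j$, then $W_i+W_j=W$, so that $G_i \cap G_j=\{1\}$.

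We use two standard facts on a smooth projective curve $X$ of genus $g$ over an algebraically closed field of characteristic zero (see \cite[Chapter 11]{hkt} and \cite[Chapter III, Section 2]{acgh}).

\begin{fact} \label{automorphisms}
\begin{itemize}
\item[(a)] Let $A \subset {\rm Aut}(X)$ be finite.
The stabiliser $A(Q)$ of $Q \in X$ is cyclic, and its order is the ramification index of $X \rightarrow X/A$ at $Q$.
If $X/A \cong \mathbb{P}^1$ and the short orbits have stabilisers of orders $r_1, r_2, \ldots$, then
$$ 2g-2=|A|\Bigl(-2+\sum_i \bigl(1-1/r_i\bigr)\Bigr). $$
\item[(b)] The automorphisms preserving a non-empty finite set $\Omega \subset X$ form a finite group, unless $g=0$ and $|\Omega| \le 2$.
\item[(c)] If $g \ge 1$, the automorphisms preserving a divisor class of positive degree form a finite group.
\end{itemize}
\end{fact}

\begin{fact}[Castelnuovo] \label{Castelnuovo}
If $X$ is birational to a non-degenerate curve of degree $d$ in a projective space of dimension at least three, then $g \le (d-2)^2/4$.
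\end{fact}

The next lemma covers the known case of normal hypersurfaces (\cite{fukasawa-takahashi, yoshihara2}).

\begin{lemma} \label{linear}
Suppose that $R_1=W$, and let $P_1, \ldots, P_r$ be different outer Galois points, $r \ge 2$.
Then they are the first $r$ coordinate points of a system in which $F=x_1^d+\cdots+x_r^d+h(w)$.
\end{lemma}

\begin{proof}
The group $G_i$ acts faithfully on $W$ and trivially on $W_i$.
Hence it acts on some $x_i \in W \setminus W_i$ through a faithful character, and $x_i^d$ is invariant.
After scaling $x_i$, the polynomial $F-x_i^d$ lies in $k[W_i]$.
Let $\partial_i$ be the derivation of $k[W]$ with $\partial_iW_i=0$ and $\partial_ix_i=1$, so that $\partial_iF=dx_i^{d-1}$.
For $i \ne j$, the forms $x_i, x_j$ are not proportional; otherwise a non-zero combination of $\partial_i, \partial_j$ would kill $F$, and $V$ would be a cone.
The equality $\partial_j\partial_iF=\partial_i\partial_jF$ gives $(\partial_jx_i)x_i^{d-2}=(\partial_ix_j)x_j^{d-2}$.
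Therefore $\partial_jx_i=0$, and $F-\sum x_i^d$ is killed by every $\partial_j$.
\end{proof}

\begin{corollary} \label{genus}
A singular irreducible plane curve of degree $d \ge 3$ and geometric genus $g$ with two outer Galois points satisfies $2g-2 \le d(d-4)/2$.
\end{corollary}

\begin{proof}
An irreducible curve $x^d+y^d+cz^d=0$ is smooth.
Thus $\dim R_1 \ge 4$ by Lemma \ref{linear}, and Fact \ref{Castelnuovo} applies to the morphism given by $R_1$.
\end{proof}

We also need a variant of the hyperplane section theorem of \cite{fukasawa-takahashi}.

\begin{lemma} \label{section}
Let $\Pi$ be a plane through an outer Galois point $P$.
If the form $F|_\Pi$ is irreducible, then $P$ is an outer Galois point for the curve $V \cap \Pi$.
\end{lemma}

\begin{proof}
Take a prime of $R$ over the ideal of $V \cap \Pi$.
Its residue field is Galois over that of its contraction to $k[W_P]$, with group a quotient of the decomposition group in $G_P$.
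This extension has degree at most $d$.
It contains the function field of the affine cone over $V \cap \Pi$, which has degree $d$, so the two fields coincide.
\end{proof}

We now study two different outer Galois points $P_1, P_2$.
Coordinates $(x:y:w)$ are {\it adapted} if $x \in W_2 \setminus W_1$, $y \in W_1 \setminus W_2$, and $w=(w_1, \ldots, w_n)$ is a basis of $W_1 \cap W_2$.
Put $K=k(w)$, and let $K'$ be the algebraic closure of $K$ in $E$.
Then
$$ G_1={\rm Gal}(E/K(y)), \quad G_2={\rm Gal}(E/K(x)). $$
Each $G_i$ preserves $K'$ and has fixed field $K$ there.
Hence $K'/K$ is Galois and $G_i \rightarrow {\rm Gal}(K'/K)$ is surjective.

For $m \ge 2$, let $\Theta_m(x,y,z)$ be the irreducible form of the curve parametrised by $(t^m:(1-t)^m:1)$.
The parametrisation is birational, since rotation groups of $\mathbb{A}^1$ with different centres meet trivially.
Thus $\Theta_m$ has degree $m$.
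The curve has only one point with $z=0$, so $\Theta_m(x,y,0)$ is a power of a linear form.

\begin{proposition} \label{pairs}
Exactly one of the following holds.
\begin{itemize}
\item[(a)] $K'=K$, and $H=\langle G_1, G_2 \rangle$ has finite order $Nd$ with $N \ge d$.
In any adapted coordinates, there are forms $f_1(x,w)$, $f_2(y,w)$ of degree $N$, containing $x^N$, $y^N$ respectively, which define the same element $f \in R$, and $E^H=K(f)$.
The line $\overline{P_1P_2}$ meets $V$ in $d$ different points, at which $(x/y)^N$ has a common value.
\item[(b)] $m:=d/[K':K] \ge 2$, and there are adapted coordinates, $\lambda \in R_1 \cap K'$ and $t \in E$ such that
\begin{equation} \label{parameter}
E=K'(t), \quad x=\lambda t^m, \quad y=\lambda(1-t)^m, \quad \lambda t \in R_1.
\end{equation}
Up to a constant,
\begin{equation} \label{product}
F=\prod_{\sigma \in {\rm Gal}(K'/K)} \Theta_m(x, y, \sigma\lambda).
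\end{equation}
The line $\overline{P_1P_2}$ meets $V$ in one point.
For every plane $\Pi \supset \overline{P_1P_2}$, all components of $V \cap \Pi$ are rational, and at most one of them is a line.
\end{itemize}
\end{proposition}

We call the pair $P_1, P_2$ {\it transversal} in case (a) and {\it tangential} in case (b).
For plane curves with finite $H$, the separation of variables in (a) is due to Fukasawa \cite{fukasawa2}.

\begin{proof}
Put $m=d/[K':K]$.
Let $X$ be the smooth projective curve over $\overline{K}$ with function field $E \otimes_{K'} \overline{K}=\overline{K}(x,y)$.
The groups $G_1'={\rm Gal}(E/K'(y))$ and $G_2'={\rm Gal}(E/K'(x))$ have order $m$, and act on $X$ with quotient maps $y$ and $x$.
Since $F$ contains $x^d$ and $y^d$, the functions $x, y$ have the same pole divisor.
Its support $\Omega$ is an orbit of each $G_i'$.
The values of $x/y$ on $\Omega$ are roots of $F(T,1,0)$, so they lie in $k^*$.

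If $m=1$, then $x-cy \in K'$ for some $c \in k$.
Then $F$ divides a non-zero polynomial in $x-cy$ and $w$, and $V$ is a cone.
Hence $m \ge 2$.

Since $E/K(y)$ is Galois, the places of $K'(y)$ ramified in $E$ are permuted by ${\rm Gal}(K'/K)$.
The same holds for $x$.
Therefore:
\begin{itemize}
\item[$(*)$] for each of $x, y: X \rightarrow \mathbb{P}^1$, the monic separable polynomial whose roots are the finite branch points has coefficients in $K$.
\end{itemize}

{\it Case 1: $X$ is not rational, or $|\Omega| \ge 3$.}
The group $H$ fixes $K$ and preserves $R$.
Hence the kernel of $H \rightarrow {\rm Gal}(K'/K)$ acts faithfully on $X$ and preserves the set $\Omega$ of poles of elements of $R$.
By Fact \ref{automorphisms} (b), $H$ is finite.
As $G_1 \cap G_2=\{1\}$, we have $|H|=Nd$ with $N \ge d$.

The minimal polynomial of $x$ over $E^H$ is $\prod_{\sigma \in H/G_2}(T-\sigma x)$.
Its coefficient of $T^{N-i}$ is a form of degree $i$ in $R^H \subset k[x,w] \cap k[y,w]$.
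Since $[K(x):E^H]=[K(y):E^H]=N$, every element of $E^H \setminus K$ has degree at least $N$ in $x$, and also in $y$.
Thus the coefficients with $i<N$ lie in $k[w]$.
Substituting $T=x$, we see that minus the constant term is a form $f=f_1(x,w)$ of degree $N$ containing $x^N$.
It follows that $E^H=K(f)$, and that $f=f_2(y,w)$ for a form $f_2$ containing $y^N$.

Now $F$ divides $f_1-f_2$, so $F(x,y,0)$ divides $x^N-cy^N$ with $c \in k^*$.
This proves the last assertion of (a).
In particular, the irreducible curve $F=0$ in the $(x,y)$-plane over $K$ has smooth $K$-rational points at infinity.
It is therefore geometrically irreducible, that is, $K'=K$.

{\it Case 2: $X$ is rational and $|\Omega|=2$.}
Each $G_i'$ has a subgroup of order $m/2$ fixing both points of $\Omega$.
The multiplicative group has only one subgroup of this order, so $m=2$.
Hence $x, y$ satisfy the equation of a smooth conic with two points at infinity:
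$$ q(x-\alpha, y-\beta)=\gamma, \quad \alpha, \beta, \gamma \in K', \ \gamma \ne 0, $$
where $q$ is a non-degenerate quadratic form over $k$ containing both squares.
The branch points of $y$ are the roots of $(T-\beta)^2-c\gamma$ for some $c \in k^*$.
By $(*)$, we have $\beta, \gamma \in K$, and likewise $\alpha \in K$.
This gives $d=2$, so the case does not occur.

{\it Case 3: $X$ is rational and $|\Omega|=1$.}
The groups $G_2', G_1'$ are rotation groups of $X \setminus \Omega \cong \mathbb{A}^1$ with different centres.
Let $t$ be the affine coordinate with values $0, 1$ at these centres.
It is invariant under ${\rm Gal}(\overline{K}/K')$, so $E=K'(t)$.
After multiplying $y$ by an element of $k^*$,
$$ x=\alpha+\lambda t^m, \quad y=\beta+\lambda(1-t)^m, $$
where $\lambda \in K' \setminus \{0\}$, and $\alpha, \beta \in K$ by $(*)$.
The components of $y$ in the eigenspaces of $G_2'$ lie in $R_1$.
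Thus $\lambda t^i \in R_1$ for $1 \le i \le m-1$.
By symmetry $\lambda(1-t) \in R_1$, and hence $\lambda \in R_1$.

We claim that $\alpha$ is a linear form in $w$.
Write $\alpha=a/b$ with coprime $a, b \in k[w]$.
We have
\begin{equation} \label{integrality}
\lambda (x-\alpha)^{m-1}=(\lambda t^{m-1})^m \in R_m.
\end{equation}
The elements $b$ and $bx-a$ are coprime in $k[x,w]$, so no prime of height one in $R$ contains both.
As $R$ is normal, (\ref{integrality}) shows that $b^{m-1}$ divides $\lambda$ in $R$.
If $b$ is not constant, comparison of degrees gives $m=2$ and $\lambda \in kb \subset K$.
Then $\Theta_2(x-\alpha, y-\beta, \lambda)=0$ contradicts $d \ge 3$.
Hence $\alpha \in k[w]$.
By (\ref{integrality}), $x-\alpha$ divides a non-zero homogeneous element of the graded domain $R$, so it is homogeneous.
The claim follows, and the same holds for $\beta$.

Replacing $x, y$ by $x-\alpha$, $y-\beta$, we obtain (\ref{parameter}).
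The right side of (\ref{product}) is a non-zero form of degree $d$ in $k[x,y,w]$ which vanishes on $V$, so (\ref{product}) holds.
On a plane $\Pi \supset \overline{P_1P_2}$ with coordinates $(x:y:z)$, the form $\prod_\sigma(T-\sigma\lambda) \in k[T,w]$ restricts to $\prod_i(T-c_iz)$ with $c_i \in k$.
Therefore $F|_\Pi=\prod_i\Theta_m(x,y,c_iz)$, which gives the remaining assertions of (b).
\end{proof}

The plane sections through a transversal pair can also be described completely.

\begin{proposition} \label{rigidity}
Suppose that $V$ is not normal and that the pair $P_1, P_2$ is transversal.
Then, in suitable adapted coordinates,
$$ F=\Phi(x, y, h(w)), $$
where $h$ is a non-zero form of some degree $\ell \ge 1$, and $\Phi(x,y,z^\ell)$ is an irreducible form over $k$ defining a singular curve $C_0$ of positive genus.
Consequently, for every plane $\Pi \supset \overline{P_1P_2}$, the section $V \cap \Pi$ is projectively equivalent to $C_0$ or consists of $d$ different concurrent lines.
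\end{proposition}

\begin{proof}
We keep the notation of the previous proof, and let $g$ be the genus of $X$.
Then $|\Omega|=d$, and $H(Q)$ is cyclic of order $N \ge d$ for $Q \in \Omega$.
If $g=0$, this group would act freely outside $Q$ and one other point.
Since $d \ge 3$, it would have an orbit of length $N$ in $\Omega \setminus \{Q\}$, which is impossible.
Thus $g \ge 1$.

The curve $X$ is the smooth model of a plane section of $V \otimes_k \overline{K}$.
This section is singular because $V$ is not normal.
Corollary \ref{genus}, applied over $\overline{K}$, gives $2g-2 \le d(d-4)/2$.
If $f: X \rightarrow X/H=\mathbb{P}^1$ had three or more finite branch points, we would have
$$ 2g-2 \ge Nd\left(-2+1-\frac{1}{N}+\frac{3}{2}\right)=\frac{d(N-2)}{2}>\frac{d(d-4)}{2}. $$
So there are different $b_0, b_1 \in \overline{K}$ such that all finite critical values of $f_1 \in K[x]$ and $f_2 \in K[y]$ lie in $\{b_0, b_1\}$.

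Adding linear forms in $w$ to $x$ and $y$, we remove the terms in $x^{N-1}$ and $y^{N-1}$ from $f_1$ and $f_2$.
Choose $\rho \in \overline{K}$ with $\rho^N=b_1-b_0$, and put
$$ \phi_i(T)=\rho^{-N}\bigl(f_i(\rho T, w)-b_0\bigr) \in \overline{K}[T]. $$
This polynomial has leading coefficient in $k$, no term in $T^{N-1}$, and critical values in $\{0,1\}$.
The classical rigidity of such polynomials gives $\phi_i \in k[T]$, as follows.
Let $\delta$ be a $k$-derivation of $\overline{K}$, acting on coefficients.
If $a$ is a root of $\phi_i'$ of multiplicity $e$, then $(T-a)^{e+1}$ divides $\phi_i$ or $\phi_i-1$, so $(T-a)^e$ divides $\delta\phi_i$.
Thus $\phi_i'$ divides $\delta\phi_i$, whose degree is at most $N-2$.
Hence $\delta\phi_i=0$ for all $\delta$, as required.

The polynomial $\rho^{-d}F(\rho\xi, \rho\eta, w)$ is an irreducible factor of $\phi_1(\xi)-\phi_2(\eta)$ over $\overline{K}$, and its coefficient of $\xi^d$ lies in $k^*$.
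Since $k$ is algebraically closed, it belongs to $k[\xi,\eta]$.
Therefore $F=F_0(x,y,\rho)$, where $F_0(x,y,z)$ is an irreducible form over $k$ defining a singular curve of genus $g$.
Whenever $z^j$ occurs in $F_0$, the power $\rho^j$ is a form of degree $j$ in $w$.
Let $\ell$ be the greatest common divisor of these exponents.
Then $h=\rho^\ell$ lies in $K$ and has a positive power which is a form, so $h$ is a form of degree $\ell$.
We define $\Phi$ by $F_0=\Phi(x,y,z^\ell)$.

Finally, $F|_\Pi=\Phi(x,y,cz^\ell)$ for some $c \in k$.
If $c=0$, this is $F(x,y,0)$, which has $d$ different linear factors.
\end{proof}

The coordinate points $P_1, \ldots, P_r$ are plainly Galois for type (I), with cyclic groups.
For type (II) we have the following.

\begin{proposition} \label{examples}
Let $\psi$ be $m$-admissible and let $\Gamma={\rm Gal}(k(w,\psi)/k(w))$.
For the hypersurface {\rm (II)}, the first $r$ coordinate points are outer Galois points with group $\Gamma \times (\mathbb{Z}/m\mathbb{Z})^{r-2}$.
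In particular, $d=m^{r-2}|\Gamma|$.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $P_1$.
The element $x_1=(\psi-u_2-\cdots-u_r)^m$ is integral over $k[x_2, \ldots, x_r, w]$, so $P_1 \not\in V$.
The field $k(w,\psi,u_2,\ldots,u_r)$ is Galois over $k(x_2,\ldots,x_r,w)$ with group $\Gamma \times \mu_m^{r-1}$, where $\mu_m$ is the group of $m$-th roots of unity.
An element $(\gamma, \zeta_2, \ldots, \zeta_r)$ fixes $x_1$ if and only if, for some $\zeta \in \mu_m$,
$$ \zeta_2=\cdots=\zeta_r=\zeta \ \mbox{ and } \ \gamma\psi=\zeta\psi. $$
For each $\zeta$ there is exactly one $\gamma_\zeta \in \Gamma$ with $\gamma_\zeta\psi=\zeta\psi$.

We show that $\gamma_\zeta$ is central.
For $c \in k^*$, let $\tau_c$ be the automorphism $w \mapsto c^mw$, $\psi \mapsto c\psi$ of $k(w,\psi)$.
The rule $\psi' \mapsto c^{-1}\tau_c\psi'$ defines an action of $k^*$ on the finite set of conjugates of $\psi$.
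It is trivial because $k^*$ is divisible.
Thus $\gamma_\zeta=\tau_\zeta$ multiplies every conjugate by $\zeta$, and commutes with $\Gamma$.

The stabiliser of $x_1$ is therefore central, and the subgroup $\{\zeta_2=1\}$ is a complement to it.
The assertion follows.
\end{proof}

\section{Proof of Theorems: The case of a transversal pair}

We show that a non-normal hypersurface with a transversal pair has no third outer Galois point.
The first step is the theorem of \cite{fukasawa3}, for which Corollary \ref{genus} allows a shorter proof.
The use of homologies, the congruence $s \equiv 1 \pmod e$ and the count of short orbits are taken from that paper.

\begin{proposition}[Fukasawa \cite{fukasawa3}] \label{plane}
An irreducible plane curve $C$ of geometric genus $g \ge 1$ with three non-collinear outer Galois points is smooth.
\end{proposition}

\begin{proof}
Suppose that $C$ is singular.
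Then $2g-2 \le d(d-4)/2$, and $d \ge 4$.
Take the three points $P_1, P_2, P_3$ as the coordinate points of $(x:y:z)$.
Let $X$ be the smooth model of $C$, and let $A \subset {\rm Aut}(X)$ be the finite group preserving the class of a line section.
We regard the $G_i$ as subgroups of $A$.
Any two of them meet trivially, since their fixed fields generate $k(X)$.

As $C$ is not rational, all three pairs are transversal.
Hence the divisors $\Omega_1, \Omega_2, \Omega_3$ of $x, y, z$ consist of $d$ different smooth points of $C$ each.
For $i \ne j$, the group $G_j$ acts simply transitively on $\Omega_i$.
Call the images of the $\Omega_i$ under $A$ {\it blocks}.
The subgroup of $A$ preserving a block is transitive on it and has order at least $d^2$.

{\it Different blocks are disjoint.}
Let $Q$ be a point of a block $\Omega$.
The subgroup $S \subset A(Q)$ preserving $\Omega$ has order at least $d$.
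Let $\Omega'$ be any $S$-invariant block containing $Q$.
A function with divisor $\Omega'-\Omega$ has degree less than $d$, and $S$ multiplies it by constants.
It is a unit at $Q$, so it is $S$-invariant, and hence constant.
Thus $\Omega'=\Omega$.
Since $A(Q)$ is abelian, this applies to $\Omega'=\gamma\Omega$ for all $\gamma \in A(Q)$.
Every block containing $Q$ is therefore $A(Q)$-invariant, and so equals $\Omega$.

Let $B \subset G_3$ be the subgroup preserving $\Omega_3$, and put $e=|B|$, $s=d/e$.
On $R$, the group $B$ fixes $x, y$ and multiplies $z$ by constants.
So it consists of the maps $(x:y:z) \mapsto (x:y:\zeta z)$ with $\zeta^e=1$.
It fixes $\Omega_3$ pointwise and acts freely on the rest of $X$.
Fix $Q \in \Omega_3$.
Then $G_3(Q)=B$ by the previous paragraph.
The orbit $G_3 \cdot Q$ has $s$ points, which lie over the line $\overline{P_3Q}$, so only one of them is in $\Omega_3$.
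Hence $s \equiv 1 \pmod e$.
If $s=1$, then $C$ has an equation $cz^d+F(x,y,0)=0$ and is smooth.
Therefore $s \ge e+1$.
Since $se=d \ge 4$, we obtain $s \ge 3$, and
\begin{equation} \label{small}
d \le 9 \ \Longrightarrow \ e=1 \ \mbox{ or } \ (d,e)=(6,2).
\end{equation}
Put $N=|A(Q)| \ge d$.
The orbit $A \cdot Q$ is a disjoint union of $J \ge s$ blocks, and $|A|=NdJ$.

{\it Case 1: $g \ge 2$.}
Here $d \ge 5$.
Let $r_i$ be the orders of the stabilisers on the short orbits other than $A \cdot Q$, and put $\theta=-1+\sum(1-1/r_i)$.
By Fact \ref{automorphisms} (a),
$$ 0<J(N\theta-1)=\frac{2g-2}{d} \le \frac{d-4}{2}. $$
Since $J \ge 3$ and $N \ge d$, we have $0<\theta<1/4$.
This forces exactly two other short orbits, with stabilisers of orders $2$ and $3$.
Consequently $\Omega_1, \Omega_2 \subset A \cdot Q$.
These two blocks are preserved by $G_3$, so $J \ge s+2 \ge 5$.
As $\theta=1/6$,
$$ 0<J(N-6) \le 3(d-4). $$
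In particular $5(d-6) \le 3(d-4)$, so $d \le 9$, and (\ref{small}) applies.
If $(d,e)=(6,2)$, then $N=7$, although $e$ divides $N$.
If $e=1$, then $J \ge d+2$, and the only solution with $d \le \min\{9, N\}$ is $N=d=7$, $J=9$.
Then $|A|$ is odd, although some stabiliser has order two.

{\it Case 2: $g=1$.}
Take $Q$ as the origin of $X$.
Since $N \ge 4$, we have $N \in \{4, 6\}$, and $A(Q)$ is the full automorphism group of the elliptic curve $(X,Q)$.
The subgroup of $A$ preserving $\Omega_3$ is thus generated by $A(Q)$ and translations.
So $\Omega_3$ is an $A(Q)$-invariant subgroup of $X$ of order $d$, where $4 \le d \le N$.
It is not cyclic, since $T^2+1$ has no root modulo $4$, and $T^2-T+1$ has none modulo $4$, $5$ or $6$.
Hence $d=4$ and $\Omega_3=X[2]$.

By (\ref{small}), $B$ is trivial.
So $G_3$ contains no translation of order two, and hence no non-trivial translation.
By symmetry the same holds for $G_1$ and $G_2$.
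Thus $G_i$ is generated by $v \mapsto \iota v+c_i$, where $\iota \in A(Q)$ is a fixed element with $\iota^2=-1$.
The square of this generator is $v \mapsto -v+(1+\iota)c_i$.
For $i=1,2$, the group $G_i$ acts freely on $X[2]$, so $c_i \in X[2]$ and $(1+\iota)c_i \ne 0$.
But $(1+\iota)X[2]$ has order two.
Hence the two squares coincide, contrary to $G_1 \cap G_2=\{1\}$.
\end{proof}

\begin{proposition} \label{no third}
If $V$ is not normal and $P_1, P_2$ form a transversal pair, then $V$ has no other outer Galois point.
\end{proposition}

\begin{proof}
Use the coordinates of Proposition \ref{rigidity}.
Let $\Lambda \subset k$ be the set of the $d$ values of $\xi=x/y$ on $V \cap \overline{P_1P_2}$.
Then $\xi(P_1)=\infty$, $\xi(P_2)=0$, and $\xi^N$ is constant on $\Lambda$.
Suppose that $P_3$ is a third outer Galois point.
We show that
\begin{equation} \label{circle}
(\xi-b)^M \mbox{ is constant on } \Lambda \mbox{ for some } b \in k^* \mbox{ and } M \ge 1.
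\end{equation}

If $P_3 \in \overline{P_1P_2}$, then the pair $P_1, P_3$ is transversal, since this line meets $V$ in $d$ points.
Proposition \ref{pairs} (a) gives (\ref{circle}) with $b=\xi(P_3)$.

Otherwise the three points span a plane $\Pi$.
By Lemma \ref{section} and Proposition \ref{plane}, the section $V \cap \Pi$ is not projectively equivalent to $C_0$.
So it consists of the lines $x=ay$, $a \in \Lambda$, which meet at a point $O$.
By the last assertion of Proposition \ref{pairs} (b), the pairs $P_1, P_3$ and $P_2, P_3$ are transversal.
Hence neither $\overline{P_1P_3}$ nor $\overline{P_2P_3}$ contains $O$, and $b=\xi(P_3)$ lies in $k^*$.
The function $\xi$ is a coordinate on $\overline{P_1P_3}$ which maps $V \cap \overline{P_1P_3}$ onto $\Lambda$.
Again Proposition \ref{pairs} (a) gives (\ref{circle}).

Embed the finitely generated field $\mathbb{Q}(\Lambda, b)$ in $\mathbb{C}$.
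Then $\Lambda$ lies on a circle with centre $0$ and on a circle with centre $b \ne 0$.
Therefore $d \le 2$, which is absurd.
\end{proof}

\section{Proof of Theorems: The case of tangential pairs}

Let $P_1, \ldots, P_r$ be different outer Galois points, with $r \ge 3$.
If $V$ is normal, Lemma \ref{linear} shows that it is of type (I).
Suppose that $V$ is not normal.
By Proposition \ref{no third}, every pair is tangential.

For the pair $P_i, P_j$, we denote the objects of Proposition \ref{pairs} (b) by $K_{ij}$, $K_{ij}'$, $m_{ij}$, $\lambda_{ij}$, $t_{ij}$, and write
$$ x_{ij}=\lambda_{ij}t_{ij}^{m_{ij}} \in W_j \setminus W_i, \quad x_{ji}=\lambda_{ij}(1-t_{ij})^{m_{ij}} \in W_i \setminus W_j. $$
We may multiply $x_{ij}, x_{ji}, \lambda_{ij}$ by a common element of $k^*$.
In the tower
$$ k(W_j)=K_{ij}(x_{ij}) \subset K_{ij}'(x_{ij}) \subset K_{ij}'(t_{ij})=E, $$
the first step extends the constants and the second extracts a root of $x_{ij}/\lambda_{ij}$.
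This yields the following.
\begin{itemize}
\item[$(**)$] Up to a constant, $x_{ij}$ is the only irreducible element of $k[W_j] \setminus k[W_i \cap W_j]$ which ramifies in $R$.
There is exactly one prime of $R$ over it, with ramification index $m_{ij}$, uniformiser $t_{ij}$ and inertia field $K_{ij}'(x_{ij})$.
\end{itemize}

{\it Step 1: No three of the points are collinear.}
Suppose that $P_3 \in \overline{P_1P_2}$.
The pairs $P_1, P_2$ and $P_1, P_3$ have the same $K$, $K'$ and $m$.
With $\lambda=\lambda_{12}$ and $t=t_{12}$, we have
$$ \lambda_{13}t_{13}^m=x_{13}=\lambda\bigl(at^m+b(1-t)^m\bigr)+c, \quad a, b \in k^*, \ c \in W_1 \cap W_2. $$
Since $K'(t_{13})=K'(t)$, it follows that $t_{13}$ is a polynomial of degree one in $t$.
So the derivative of the right side has a root of multiplicity $m-1$.
As $at^{m-1}-b(1-t)^{m-1}$ has no multiple root, $m=2$.
The discriminant of the right side vanishes, which gives $ab\lambda=-(a+b)c$.
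Thus $\lambda \in K$, and $\Theta_2(x_{12}, x_{21}, \lambda)=0$ contradicts $d \ge 3$.

{\it Step 2: The form $x_{ij}$ vanishes at $P_l$ for all $l \ne i$.}
After renumbering, it suffices to prove that $x_{13}(P_2)=0$.
Suppose the contrary.
By $(**)$ for the pairs $P_1, P_3$ and $P_2, P_3$, we may assume that $x_{13}=x_{23}=:x$, and we have
$$ m_{13}=m_{23}=:m, \quad K_{13}'(x)=K_{23}'(x)=:E_0. $$
The inertia group ${\rm Gal}(E/E_0)$ multiplies $t_{13}$ and $t_{23}$ by roots of unity.
It acts trivially on the residue field of the prime over $x$, at which $t_{13}/t_{23}$ is a unit.
Hence $t_{13}/t_{23} \in E_0$, and
$$ \lambda_{23}/\lambda_{13}=(t_{13}/t_{23})^m $$
is an $m$-th power in $K_{13}'(x)$.

On the other hand, $\lambda_{23}$ is a root of $\prod_{\sigma \in G_3}(T-\sigma\lambda_{23})$, whose coefficient of $T^{d-i}$ is a form of degree $i$ in $k[W_3]$.
As an element of $K_{13}'(x)$, it is therefore a polynomial of degree at most one in $x$.
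Since $m \ge 2$, we conclude that $\lambda_{23} \in K_{13}'$.

So $\lambda_{23}$ is algebraic over both $K_{13}$ and $K_{23}$.
The field $k(W_3)$ is purely transcendental over each of them, so the minimal polynomials of $\lambda_{23}$ over these three fields coincide.
Their coefficients lie in
$$ k[W_3] \cap K_{13} \cap K_{23}=k[W_1 \cap W_2 \cap W_3]. $$
By Step 1, $W_1 \cap W_2 \cap W_3$ has dimension $n-1$.
Formula (\ref{product}) for the pair $P_2, P_3$ now expresses $F$ as a polynomial in $n+1$ linear forms.
This is impossible, as $V$ is not a cone.

{\it Step 3: Choice of coordinates.}
Let $j \ge 3$.
By Step 2, $x_{1j} \in W_2 \setminus W_1$.
By $(**)$, the form $x_{1j}$ has valuation $m_{1j} \ge 2$ at a prime of height one in $R$.
Hence it ramifies with this index also as an element of $k[W_2]$.
By $(**)$ for the pair $P_1, P_2$, it is proportional to $x_{12}$, and $m_{1j}=m_{12}=:m$.

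We may thus assume that all $x_{1j}$ equal one form $x_1$.
Put $x_j=x_{j1}$ for $j \ge 2$, and let $w$ be a basis of $W_1 \cap \cdots \cap W_r$.
By Step 2, $(x_1:\cdots:x_r:w)$ is a coordinate system whose first $r$ coordinate points are $P_1, \ldots, P_r$.

{\it Step 4: The equation.}
In an algebraic closure of $E$, choose $u_1$ with $u_1^m=x_1$, and put
$$ u_j=u_1\frac{1-t_{1j}}{t_{1j}} \quad (2 \le j \le r), \qquad \psi=u_1+\cdots+u_r. $$
Then $u_j^m=x_j$ and $(u_1+u_j)^m=\lambda_{1j}$.
Since $x_l \in W_1 \cap W_j$ for $l \ne 1, j$, the element $\psi$ is integral over $k[W_1 \cap W_j]$ for every $j \ge 2$.
As in Step 2, its minimal polynomial over $k(W_1)$ has coefficients in $\bigcap_j k[W_1 \cap W_j]=k[w]$.

By (\ref{parameter}), each $t_{1j}$ is a quotient of elements of $R_1$.
So $\psi^m$ is an integral homogeneous element of $E$ of degree one, that is, $\psi^m \in R_1$.
Give $T$ weight one and the linear forms weight $m$.
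The minimal polynomial of $\psi$ divides $\prod_{\sigma \in G_1}(T^m-\sigma(\psi^m))$, and is therefore weighted homogeneous.
If $\psi \ne 0$, its constant term is non-zero, so it equals $\Psi(T^m,w)$ with $\Psi$ homogeneous.

Finally, the field
$$ E(u_2)=k(w, \psi)(u_2, \ldots, u_r) $$
is Galois over $k(W_1)$, being the compositum of $E$ and $k(W_1)(u_2)$.
It therefore contains all conjugates of $\psi$.
They lie in $k(w,\psi)$, because $u_2, \ldots, u_r$ are algebraically independent over this field.
Hence $\psi$ is $m$-admissible, and $V$ is of type (II).

\begin{proof}[Proof of Theorem \ref{classification}]
We have shown that $V$ is of type (I) if it is normal, and of type (II) otherwise.
The types exclude each other, since $\overline{P_1P_2}$ meets $V$ in $d$ points for (I) and only in the point $u_1+u_2=0$ for (II).
The converse and the Galois groups are clear for (I), and are given by Proposition \ref{examples} for (II).
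\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Linear independence is trivial for at most two points, and follows from Theorem \ref{classification} otherwise.
The same theorem then shows that (c) implies (b), and (b) plainly implies (a).

Assume (a), and apply Theorem \ref{classification} with $r=\max\{3, n+1\}$.
Then $w$ consists of at most one variable.
If it is empty, then $h=0$ or $\psi=0$, and (c) holds.
Otherwise $h=cw^d$ in case (I).
In case (II) we have $\psi^m=cw$, because a binary form is a product of linear forms.
In both cases $c \ne 0$, as $V$ is not a cone, and rescaling $w$ gives (c).
\end{proof}

\begin{remark} \label{sharpness}
On a hypersurface of type (II), the partial derivatives of $F$ are proportional to the functions $u_i^{1-m}$ and $-m\,\partial\psi/\partial w_j$.
The $u_i^{1-m}$ have different pole divisors over $k(w,\psi)$.
So the hypersurface is a cone only if $\psi$ depends on fewer variables after a linear change of $w$.
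In particular, $\Sigma_{n,m}$ is not a cone, and both alternatives in Theorem \ref{bound} (c) occur.

Non-abelian Galois groups also occur.
Let $w_1=a^4+b^4$ and $w_2=a^2b^2$.
Then $k[w_1,w_2]$ is the ring of invariants of the non-abelian group of order $16$ generated by $(a,b) \mapsto (b,a)$, $(-a,b)$, $(\sqrt{-1}a, \sqrt{-1}b)$.
The element $\psi=a+2b$ has trivial stabiliser and is $4$-admissible.
Taking $r=3$, we obtain a threefold of degree $64$ which is not a cone and has three outer Galois points with non-abelian groups.
\end{remark}

\begin{remark}
The number $\max\{3, n+1\}$ in Theorem \ref{bound} cannot be lowered.
For $n \ge 2$, the hypersurface $x_1^d+\cdots+x_n^d+w_1^{d-1}w_2=0$ has $n$ outer Galois points and is not a cone.
It is singular and normal, so it does not appear in (c).
For $n=1$, Takahashi's curve $x^4+x^2z^2+y^4=0$ has exactly two outer Galois points (see \cite{fukasawa-speziali}).
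\end{remark}

\begin{thebibliography}{100}
\bibitem{acgh} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, Geometry of Algebraic Curves, Vol. I, Springer-Verlag, New York, 1985.

\bibitem{ccm} M. G. Cifani, A. Cuzzucoli and R. Moschetti, Monodromy of projections of hypersurfaces, arXiv:2002.09698.

\bibitem{fukasawa1} S. Fukasawa, On the number of Galois points for a plane curve in characteristic zero, arXiv:1604.01907.

\bibitem{fukasawa2} S. Fukasawa, Galois points and rational functions with small value sets, Hiroshima Math. J. {\bf 54} (2024), 37--43.

\bibitem{fukasawa3} S. Fukasawa, A new characterisation of the Fermat curve, arXiv:2210.02076.

\bibitem{fukasawa-speziali} S. Fukasawa and P. Speziali, Plane curves possessing two outer Galois points, arXiv:1801.03198.

\bibitem{fukasawa-takahashi} S. Fukasawa and T. Takahashi, Galois points for a normal hypersurface, Trans. Amer. Math. Soc. {\bf 366} (2014), 1639--1658; numbering as in arXiv:0907.4834.

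\bibitem{hkt} J. W. P. Hirschfeld, G. Korchm\'{a}ros and F. Torres, Algebraic Curves over a Finite Field, Princeton Univ. Press, Princeton, 2008.

\bibitem{miura-yoshihara} K. Miura and H. Yoshihara, Field theory for function fields of plane quartic curves, J. Algebra {\bf 226} (2000), 283--294.

\bibitem{yoshihara1} H. Yoshihara, Function field theory of plane curves by dual curves, J. Algebra {\bf 239} (2001), 340--355.

\bibitem{yoshihara2} H. Yoshihara, Galois points for smooth hypersurfaces, J. Algebra {\bf 264} (2003), 520--534.

\bibitem{yoshihara3} H. Yoshihara, Galois points for plane rational curves, Far East J. Math. Sci. {\bf 25} (2007), 273--284; Errata, ibid. {\bf 29} (2008), 209--212.
\end{thebibliography}
\end{document}
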